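\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\sm}{\sqrt{\mu}}
\newcommand{\ve}{v_{\eta}}
\newcommand{\vp}{v_{\phi}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FB}{\mathscr{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\par\smallskip\noindent Step #1: #2.\par\noindent}
\DeclareMathOperator{\dv}{div}

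\begin{document}

\title[A Short Proof of the Hydrodynamic Limit with Geometric Correction]
{A Short Proof of the Hydrodynamic Limit with Geometric Correction for the Stationary Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary Boltzmann equation in the unit disk with in-flow data, and give a short proof of L.~Wu's theorem that it has a positive solution described in $L^\infty$ by a Navier--Stokes--Fourier expansion and a geometrically corrected boundary layer. A linear change of unknown turns the $\e$-Milne problem, together with the unknown fluid boundary values, into an ordinary in-flow problem with a nonnegative collision operator. A single existence argument then covers both the disk and the layer. We also reprove the failure of the flat Knudsen layer, and show that the limiting Gaussian weight allowed in the original statement has to be excluded.
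\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem Formulation}

Let $\Omega\subset\R^2$ be the unit disk, $n$ its outer normal, and $\gamma_\pm=\{(x,v)\in\p\Omega\times\R^2:\pm v\cdot n>0\}$. Our subject is the limit $\e\to0$ in
\begin{equation}\label{large}
\e v\cdot\nabla_xF^\e=Q[F^\e,F^\e]\ \text{ in }\Omega\times\R^2,\qquad F^\e=B^\e\ \text{ on }\gamma_-.
\end{equation}
The collisions are those of hard spheres:
\[
Q[F,G]=\int_{\R^2}\int_{S^1}q\,\big(F(\uu_*)G(v_*)-F(\uu)G(v)\big)\ud\omega\ud\uu,\qquad q=q_0|(v-\uu)\cdot\omega|,
\]
with $q_0>0$, $v_*=v-((v-\uu)\cdot\omega)\omega$ and $\uu_*=\uu+v-v_*$. Put $\mu=(2\pi)^{-1}e^{-|v|^2/2}$ and
\[
\Gamma_+[f,g]=\iint q\sqrt{\mu(\uu)}\,f(\uu_*)g(v_*)\ud\omega\ud\uu,\qquad
\Gamma_-[f,g]=\iint q\sqrt{\mu(\uu)}\,f(\uu)g(v)\ud\omega\ud\uu .
\]
Let $\Gamma$ be the symmetrization of $\Gamma_+-\Gamma_-$, and let $L=-2\Gamma[\sm,\cdot\,]=\nu-K$. Here $\nu=\iint q\mu(\uu)\ud\omega\ud\uu$ and $K=K_2-K_1$, where $K_2f=\Gamma_+[\sm,f]+\Gamma_+[f,\sm]$ and $K_1f=\Gamma_-[f,\sm]$. With $F^\e=\mu+\sm f^\e$ and $B^\e=\mu+\sm\,b^\e$, problem \eqref{large} reads
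\begin{equation}\label{small}
\e v\cdot\nabla_xf^\e+Lf^\e=\Gamma[f^\e,f^\e],\qquad f^\e=b^\e\ \text{ on }\gamma_-.
\end{equation}
Near the boundary we use the variables $(\eta,\phi,\ve,\vp)$ given by
\begin{equation}\label{coordinates}
x=(1-\e\eta)(\cos\phi,\sin\phi),\qquad \ve=-v_1\cos\phi-v_2\sin\phi,\qquad \vp=v_1\sin\phi-v_2\cos\phi .
\end{equation}
Let $w=\br v^\vartheta e^{\zeta|v|^2}$, where $\br v=(1+|v|^2)^{1/2}$, and let $\nm f_w$ be the essential supremum of $w|f|$ over the domain of $f$. The data are small,
\begin{equation}\label{smallness}
\nm{b^\e}_w\le C_0\e,
\end{equation}
and have an expansion with coefficients $b_k(\phi,\ve,\vp)$ independent of $\e$:
\begin{equation}\label{data}
\nm{\p_\phi^mb_k}_w<\infty,\qquad \Big\Vert b^\e-\sum_{k=1}^N\e^kb_k\Big\Vert_w=O(\e^{N+1})\qquad\text{for all }m,k,N.
\end{equation}
No smallness is required in \eqref{data}.

\subsection{History}

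The formal theory of Hilbert expansions and Knudsen layers is presented by Sone \cite{Sone}. Wu and Guo \cite{WG} found that, for neutron transport in a disk, the flat layer is not a correct $L^\infty$ approximation, and they repaired it by keeping the curvature term in the Milne problem. Wu \cite{Wu} carried this over to \eqref{large}, and his theorem is the one proved here. For diffuse reflection, the stationary limit is treated in \cite{EGKM2,Wu2,WO}. For in-flow data, Ouyang and Wu \cite{OW} prove $L^2$ convergence in general domains, and name \cite{Wu} as the best earlier result.

The half-space problem was solved by Bardos, Caflisch and Nicolaenko \cite{BCN} and by Coron, Golse and Sulem \cite{CGS}, who classify well-posed problems through the form $\int\ve g^2\ud v$ on the null space of $L$. A force was added in \cite{CME}. The closest precedent for our argument is the penalization method of Ukai, Yang and Yu \cite{UYY} and Golse \cite{Golse}, from which we take the use of an exponential weight with a finite-rank modification of $L$. In that method the added term must afterwards be made to vanish, by restricting the data or, as in Li, Lu and Sun \cite{LLS}, by superposing auxiliary solutions. Bernhoff and Golse \cite{BG} combine it with the splitting of a slow mode. Our added term comes from an invertible change of unknown, so it never has to be removed.

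We borrow several other ideas. Elliptic test functions for the fluid part come from \cite{EGKM1,DMS}, and the double Duhamel iteration from Vidav \cite{Vidav} and Guo \cite{Guo}. Estimates of the negative part of a solution are known for the evolution problem \cite{LZ}. The form of the expansion, including its cut-offs, is that of \cite{Wu}.

\subsection{Main Theorem}

\begin{theorem}\label{main1}
Let $\vartheta>2$ and $0\le\zeta<1/4$. There are constants $\delta_0,C_1>0$ with the following property. If $B^\e>0$ satisfies \eqref{smallness} and \eqref{data} with $0<C_0\le\delta_0/C_1$, then for all small $\e$ problem \eqref{small} has exactly one solution with $\nm{f^\e}_w\le\delta_0\e$. It satisfies
\[
F^\e=\mu+\sm f^\e>0,\qquad \nm{f^\e}_w\le C_1C_0\,\e .
\]
Moreover, for every $N\ge1$,
\begin{equation}\label{expansion}
f^\e=\e^3R_N+\sum_{k=1}^N\e^k\F_k+\sum_{k=1}^N\e^k\FB_k,\qquad \nm{\e^3R_N}_w=O(\e^{N+1}).
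\end{equation}
The interior terms $\F_k$ obey the fluid equations \eqref{fluid}, the layers $\FB_k$ are given by the $\e$-Milne problems \eqref{layer}, and $R_N$ solves \eqref{remainder}.
\end{theorem}

Let $\F_1^0$ and $\FB_1^0$ be the classical first-order terms, obtained by dropping the curvature term from the Milne problem.

\begin{theorem}\label{main2}
In Theorem \ref{main1}, let $b_1=\kappa\sm\,\vp e^{1-\vp^2-M\ve^2}$ with $\kappa>0$. If $M$ is large enough, there is $c>0$ such that $\nm{f^\e-\e(\F_1^0+\FB_1^0)}_{L^\infty}\ge c\e$ for all small $\e$.
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{Wu}. The statements compare as follows.
\begin{enumerate}
\item The value $\zeta=1/4$ is allowed in \cite{Wu}. The bound is false for that value, as Theorem \ref{endpoint} shows.
\item Condition \eqref{data} spells out what \cite{Wu} uses tacitly: the equation for $\FB_k$ contains $\p_\phi\FB_{k-1}$, and the tail of the series for $b^\e$ is the boundary value of the remainder.
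\item Uniqueness is among small solutions, as in the perturbative argument of \cite{EGKM1} to which \cite{Wu} refers for it.
\item The error in \eqref{expansion} improves on the bound $O(\e^{N-2})$ given by the proof in \cite{Wu}.
\item In Theorem \ref{main2} we have inserted $\kappa$, so that \eqref{smallness} can hold, and the factor $\e$ carried by the first-order terms.
\end{enumerate}
\end{remark}

The main simplification concerns the $\e$-Milne problem. In \cite{Wu} it is solved by approximation from finite slabs, followed by separate arguments for the limit at infinity, for general sources, for subtracting the limit, for the $L^\infty$ bound and for the decay. Here the substitution \eqref{substitution} reduces all of this to one $L^2$ estimate, after which the result already used for the disk (Theorem \ref{criterion}) applies. In addition, the $L^2$ estimate in the disk needs only one test function, and positivity is proved in a few lines without the time-dependent equation. No result on Milne problems or hydrodynamic limits is assumed. We quote only elementary properties of $Q$, Green's formula for transport, and linear elliptic regularity.

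\subsection{Notation and Structure of This Paper}

The constants $C,c>0$ depend only on $q_0,\vartheta,\zeta$ and the fixed cut-off functions. The constants in $O(\cdot)$, and the meaning of ``small $\e$'', may also depend on the data and on the order of the expansion. Pointwise statements hold almost everywhere.

We write $\br{\cdot,\cdot}$ for the inner product of $L^2(\R^2_v)$, and $|f|_\nu=\br{\nu f,f}^{1/2}$ for the norm of $L^2_\nu$. Let $P$ be the orthogonal projection of $L^2$ onto
\[
\NN=\Big\{\Big(p+u\cdot v+\theta\,\frac{|v|^2-4}{2}\Big)\sm:\ p,\theta\in\R,\ u\in\R^2\Big\},
\]
and let $\NN_0\subset\NN$ be the subspace on which the pressure $p$ vanishes. We use freely the following facts: $c\br v\le\nu\le C\br v$; $L$ is symmetric and nonnegative with null space $\NN$; $P\Gamma=0$; and $L$ and $\Gamma$ commute with orthogonal maps of $v$.

Section 2 contains the linear theory. Section 3 builds the expansion from the two results on the $\e$-Milne problem proved in Section 4. Theorem \ref{main1} is proved in Section 5, and the counterexamples are in Section 6.

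\section{Linearized Stationary Boltzmann Equation}

\subsection{Preliminaries}

The bounds in the first lemma are of Grad's type. We prove them because the kernel of $K$ in the plane differs from the familiar three-dimensional one.

\begin{lemma}\label{collision}
{\rm(i)} The kernels of $K_1$ and $K_2$ satisfy
\begin{equation}\label{kernel}
\frac{w(v)\,|k(v,v')|}{\nu(v)\,w(v')}\le\frac{C}{|v'-v|}e^{-c|v'-v|^2-c(v\cdot\omega)^2},\qquad\omega=\frac{v'-v}{|v'-v|}.
\end{equation}

{\rm(ii)} Let $\hat K$ be an operator whose kernel satisfies \eqref{kernel}, and let $\hat K^m$ be obtained by restricting the kernel to $\{|v|,|v'|\le m,\ |v-v'|\ge1/m\}$. Then
\[
\frac w\nu|\hat Kf|\le\frac{C}{\br v}\nm f_w,\qquad \nm{(\hat K-\hat K^m)f/\nu}_w\le\frac Cm\nm f_w .
\]

{\rm(iii)} The operator $\nu^{-1}K$ is bounded on $L^2_\nu$, and $\br{Lf,f}\ge c|(I-P)f|_\nu^2$. If $PS=0$, the solution $L^{-1}S\perp\NN$ of $Lf=S$ satisfies $\nm{L^{-1}S}_w\le C\nm{S/\nu}_w$.

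{\rm(iv)} We have $\nm{\Gamma_\pm[f,g]/\nu}_w\le C\nm f_w\nm g_w$, $\ |\Gamma_\pm[f,g]/\nu|_\nu\le C|f|_\nu|g|_\nu$, and $|f|_\nu\le C\nm f_w$.
\end{lemma}

\begin{proof}
(i) The kernel of $K_1$ is $C|v-v'|\sqrt{\mu(v)\mu(v')}$, for which \eqref{kernel} is clear. For $K_2$, write $\uu=v+\alpha\omega+\beta\omega^\perp$, so that $v_*=v+\alpha\omega$ and $\uu_*=v+\beta\omega^\perp$. Replacing $\omega$ by $\omega^\perp$ exchanges $v_*$ and $\uu_*$. Hence
\[
K_2f=q_0\iiint(|\alpha|+|\beta|)\sqrt{\mu(\uu)\mu(\uu_*)}\,f(v+\alpha\omega)\ud\alpha\ud\beta\ud\omega .
\]
With $v'=v+\alpha\omega$, the kernel is therefore
\[
\frac{q_0}{\pi|\alpha|}\,e^{-\frac14(v\cdot\omega)^2-\frac14(v'\cdot\omega)^2}\int_\R(|\alpha|+|\beta|)e^{-\frac12(\beta+v\cdot\omega^\perp)^2}\ud\beta .
\]
The integral is at most $C\br\alpha\nu(v)$. Also $w(v)/w(v')\le C\br\alpha^\vartheta e^{\zeta(v\cdot\omega)^2}$ and $\alpha^2\le2(v\cdot\omega)^2+2(v'\cdot\omega)^2$. Since $\zeta<1/4$, \eqref{kernel} follows.

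(ii) Integrate \eqref{kernel} in polar coordinates about $v$, using $\int_{S^1}e^{-c(v\cdot\omega)^2}\ud\omega\le C/\br v$. On the discarded set, either $|v|\ge m/2$ or $|v-v'|\notin[1/m,m/2]$.

(iii) The kernel of $K-K^m$ is symmetric, so (ii) and Schur's test with the function $1/w$ show that $\nu^{-1}(K-K^m)$ has norm at most $C/m$ on $L^2_\nu$ as well. Thus $\nu^{-1}K$ is compact on $L^2_\nu$. This gives the spectral gap and the existence of $f=L^{-1}S$ with $|f|_\nu\le C|S/\nu|_\nu$. For a large fixed $m$,
\[
f=\big(I-\nu^{-1}(K-K^m)\big)^{-1}\nu^{-1}(S+K^mf),
\]
and the Neumann series converges in both norms. Since $\nm{K^mf}_w\le C_m|f|_\nu$, the bound follows.

(iv) The first bound follows from $w(v)\le w(\uu_*)w(v_*)$, and the third from $\vartheta>2$. For the second, Cauchy's inequality gives $\Gamma_+[f,g]^2/\nu\le\iint qf(\uu_*)^2g(v_*)^2\ud\omega\ud\uu$. Integrate in $v$, change variables $(\uu_*,v_*)\to(\uu,v)$, and use $q\le C\nu(\uu)\nu(v)$. For $\Gamma_-$ omit the change of variables.
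\end{proof}

Fix a smooth function $\Upsilon:\R\to[0,1]$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[3/4,\infty)$. The curvature term is $G\DD$, where
\[
G(\eta)=-\frac{\e\,\Upsilon(\sqrt\e\,\eta)}{1-\e\eta},\qquad \DD=\vp^2\p_{\ve}-\ve\vp\p_{\vp}.
\]
In Sections 2 and 4 we use only that $\nm G_{C^1}\le C\e$ and $\int_0^\infty|G|\le1$, so those sections also cover $G=0$. We treat two transport operators on $Y\times\R^2$ together:
\begin{itemize}
\item[(D)] the disk $Y=\e^{-1}\Omega$, with $y=x/\e$, $\TT=v\cdot\nabla_y$, and the measure $\ud y\ud v$;
\item[(H)] the half-line $Y=(0,\infty)$, with $y=\eta$, $v=(\ve,\vp)$, $\TT=\ve\p_\eta+G\DD$, and the measure $\exp(\int_0^\eta G)\ud\eta\ud v$.
\end{itemize}
In both cases the flow $(y_s,v_s)$ of $\TT$ preserves $|v|$ and the stated measure. Let $(\cdot,\cdot)$ be the inner product for this measure, and let $X$ be the Banach space with norm
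\[
\nm f_X=\nm f_w+\nm f_\nu,\qquad \nm f_\nu=(\nu f,f)^{1/2}.
\]
Let $|\cdot|_\gamma$ be the $L^2$ norm on $\p Y\times\R^2$ for the measure $\ud\gamma=|v\cdot n|\ud S\ud v$. In case (H), $\gamma_-=\{\eta=0,\ \ve>0\}$.

Solutions are sought among $f\in X$ with $\TT f\in\nu X$. Such functions are absolutely continuous along almost every trajectory, so they have traces bounded by $\nm f_w/w$. Integration along trajectories gives Green's formula (see \cite{BP}): for two such functions,
\begin{equation}\label{green}
(\TT f,\psi)+(f,\TT\psi)=\int_{\gamma_+}f\psi\ud\gamma-\int_{\gamma_-}f\psi\ud\gamma .
\end{equation}

Call $\hat L=\hat\nu-\hat K$ \emph{admissible} if $\nu/2\le\hat\nu(v)\le2\nu$, the kernel of $\hat K-K$ is a polynomial times $\sqrt{\mu(v)\mu(v')}$, and $\br{\hat Lf,f}\ge0$ for all $f\in L^2_\nu$. Then $\hat K$ satisfies \eqref{kernel}, and $\nu^{-1}\hat K$ is bounded on $X$. For $0\le t\le1$, $S\in\nu X$ and $\nm h_w<\infty$, consider
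\begin{equation}\label{linear}
\TT f+\hat L_tf=S,\qquad f=h\ \text{ on }\gamma_-,\qquad\text{where }\hat L_t=\hat\nu-t\hat K=(1-t)\hat\nu+t\hat L .
\end{equation}
By \eqref{green}, every solution satisfies
\begin{equation}\label{energy}
\EE^2:=2(\hat L_tf,f)+|f|_\gamma^2=2|h|_\gamma^2+2(S,f).
\end{equation}
Both problems will be reduced to an a priori estimate of the form
\begin{equation}\label{apriori}
\nm f_\nu\le\lambda\big(\EE+\nm{S/\nu}_\nu\big)\quad\text{for all $t\in[0,1]$ and all solutions of \eqref{linear}}.
\end{equation}

\subsection{$L^2$ Estimates}

\begin{lemma}\label{L2}
In case {\rm(D)} with $\hat L=L$, estimate \eqref{apriori} holds with $\lambda=C/\e$.
\end{lemma}

\begin{proof}
Lemma \ref{collision}(iii) gives $\nm{(I-P)f}_\nu\le C\EE$. To estimate $Pf$, solve for $\Phi:Y\to\NN$ the system
\[
-P(v\cdot\nabla_y)^2\Phi=Pf,\qquad\Phi|_{\p Y}=0 .
\]
It has constant coefficients and is strongly elliptic, since $\br{(v\cdot\xi)^2a,a}>0$ for nonzero $\xi\in\R^2$ and $a\in\NN$. Its form is coercive on $H^1_0$ by Plancherel's theorem, and on the unit disk its solution operator is bounded from $L^2$ to $H^2$ \cite[Theorem 4.18]{McLean}. By scaling and the trace theorem,
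\[
\nm{\nabla^2\Phi}_{L^2(Y)}+\e\nm{\nabla\Phi}_{L^2(Y)}+\e^{1/2}\nm{\nabla\Phi}_{L^2(\p Y)}\le C\nm{Pf}_{L^2}.
\]
By density we may take $\psi=v\cdot\nabla_y\Phi$ in \eqref{green}. This yields
\[
\nm{Pf}_{L^2}^2=((I-P)f,\TT\psi)+(S-\hat L_tf,\psi)-\int_{\gamma_+}f\psi\ud\gamma+\int_{\gamma_-}f\psi\ud\gamma .
\]
Here $\hat L_t$ is symmetric and nonnegative, so $|(\hat L_tf,\psi)|\le C\EE\nm\psi_\nu$. The right side is therefore at most $C\e^{-1}(\EE+\nm{S/\nu}_\nu)\nm{Pf}_{L^2}$.
\end{proof}

\subsection{$L^\infty$ Estimates and Existence}

Let $t_b\in(0,\infty]$ be the backward exit time of the flow, and put
\[
TS=\int_0^{t_b}e^{-\int_0^s\hat\nu(v_{-s'})\ud s'}S(y_{-s},v_{-s})\ud s,\qquad
Jh=e^{-\int_0^{t_b}\hat\nu(v_{-s'})\ud s'}h(y_{-t_b},v_{-t_b}),
\]
with $Jh=0$ if $t_b=\infty$. Then \eqref{linear} is equivalent to $f=Jh+TS+tT\hat Kf$. The exponential in $T$ is at most $e^{-\nu s/2}$, and the flow preserves $\nu$, $w$ and the measure. Hence $g\mapsto T(\nu g)$ has norm at most $2$ for $\nm\cdot_w$ and, by Cauchy's inequality, for $\nm\cdot_\nu$. In the same way $\nm{Jh}_w\le\nm h_w$ and $\nm{Jh}_\nu\le|h|_\gamma$.

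\begin{lemma}\label{duhamel}
Let $\hat L$ be admissible and $\delta>0$. In both cases, for small $\e$ (depending on $\delta$),
\[
\nm{(T\hat K)^2f}_w\le\delta\nm f_w+C_\delta\nm f_\nu .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{collision}(ii), replacing both factors $\hat K$ by $\hat K^m$ costs $C\nm f_w/m$. Fix $m$ with $C/m\le\delta/2$. Let $\rho(y)=|f(y,\cdot)|_\nu$, extended by zero outside $Y$. The kernel of $\hat K^m$ is bounded and compactly supported, so
\[
\nm{(T\hat K^m)^2f}_w\le C_m\sup_y\int_0^\infty e^{-cs}\int_{|v|\le m}\rho\big(y_{-s}(y,v)\big)\ud v\ud s .
\]
Choose $\tau>0$ so small that the times $s\notin[\tau,1/\tau]$ contribute at most $\frac\delta2\nm f_w$. Let $s\in[\tau,1/\tau]$. In case (D), the map $v\mapsto y_{-s}=y-sv$ has Jacobian $s^2\ge\tau^2$. In case (H), the bound $\nm G_{C^1}\le C\e$ and Gronwall's inequality give $|\p y_{-s}/\p\ve+s|\le C_{m,\tau}\e$, so $\p y_{-s}/\p\ve\le-\tau/2$ for small $\e$. In either case, Cauchy's inequality and a change of variables bound the inner integral by $C_{m,\tau}\nm\rho_{L^2}\le C_{m,\tau}\nm f_\nu$.
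\end{proof}

\begin{theorem}\label{criterion}
In case {\rm(D)} or {\rm(H)}, let $\hat L$ be admissible, let $\e$ be small, and assume \eqref{apriori} with $\lambda\ge1$. Then \eqref{linear} has a unique solution $f\in X$, and
\begin{equation}\label{bounds}
\nm f_\nu\le C\big(\lambda^2\nm{S/\nu}_\nu+\lambda|h|_\gamma\big),\qquad
\nm f_w\le C\big(\nm f_\nu+\nm{S/\nu}_w+\nm h_w\big).
\end{equation}
\end{theorem}

\begin{proof}
For any solution, the first bound follows from \eqref{energy}, \eqref{apriori} and Young's inequality. The second follows from
\begin{equation}\label{twice}
f=(I+tT\hat K)(Jh+TS)+t^2(T\hat K)^2f
\end{equation}
and Lemma \ref{duhamel} with $\delta=1/2$. Now let $f\in X$ be arbitrary and $g=(I-tT\hat K)f$. Then $f-g$ solves \eqref{linear} with $S=t\hat Kg$ and $h=0$, so $\nm f_X\le C\lambda^2\nm{(I-tT\hat K)f}_X$ uniformly in $t$. The operator $I-tT\hat K$ is invertible for $t=0$. By the method of continuity it is invertible for all $t\in[0,1]$.
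\end{proof}

\begin{theorem}\label{disk}
In case {\rm(D)}, the problem $\TT f+Lf=S$, $f|_{\gamma_-}=h$ has a unique solution $f\in X$, and
\begin{align}
\nm f_X&\le C\e^{-3}\big(\nm{S/\nu}_w+\nm h_w\big),\label{crude}\\
\nm f_X&\le C\e^{-1}\nm{S/\nu}_X\qquad\text{if $PS=0$ and $h=0$}.\label{sharp}
\end{align}
\end{theorem}

\begin{proof}
Apply Lemma \ref{L2} and Theorem \ref{criterion}. Since $Y$ has radius $1/\e$, we have $\nm\cdot_\nu\le C\e^{-1}\nm\cdot_w$ and $|\cdot|_\gamma\le C\e^{-1/2}\nm\cdot_w$, which gives \eqref{crude}. If $PS=0$ and $h=0$, then $\EE^2=2(S,(I-P)f)\le C\nm{S/\nu}_\nu\EE$. Now \eqref{apriori} and the second bound in \eqref{bounds} give \eqref{sharp}.
\end{proof}

\section{Asymptotic Analysis}

\subsection{Interior Expansion}

Put $\F_0=0$. The series $\sum\e^k\F_k$ solves the equation in \eqref{small} formally if
\begin{equation}\label{hilbert}
L\F_k=-v\cdot\nabla_x\F_{k-1}+\sum_{i+j=k}\Gamma[\F_i,\F_j],\qquad k\ge1 .
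\end{equation}
We recall how this classical hierarchy reduces to fluid equations. Write
\[
\F_k=p_k\sm+a_k+\F_k^\perp,\qquad a_k=\Big(u_k\cdot v+\theta_k\frac{|v|^2-4}{2}\Big)\sm\in\NN_0,\qquad P\F_k^\perp=0 .
\]
Then \eqref{hilbert} is equivalent to the two conditions
\begin{equation}\label{micro}
\F_k^\perp=L^{-1}(I-P)\Big(-v\cdot\nabla_x\F_{k-1}+\sum_{i+j=k}\Gamma[\F_i,\F_j]\Big),\qquad P(v\cdot\nabla_x\F_k)=0,
\end{equation}
for all $k\ge1$. The functions $\mathcal A=(v\otimes v-\frac12|v|^2I)\sm$ and $\mathcal B=\frac12(|v|^2-4)v\sm$ are orthogonal to $\NN$, and the second condition says
\begin{equation}\label{conservation}
\dv u_k=0,\qquad\nabla p_k+\dv\br{\mathcal A,\F_k^\perp}=0,\qquad\dv\br{\mathcal B,\F_k^\perp}=0 .
\end{equation}
Since $\F_1^\perp=0$, the last two equations for $k=1$ say that $p_1$ is constant. This is the Boussinesq relation.

For $a\in\NN$, expand $Q[\mu e^{sa/\sm},\mu e^{sa/\sm}]=0$ to second order in $s$ and polarize. The result is $2\Gamma[a,a']=L(aa'/\sm)$ for $a,a'\in\NN$. With $c_1=1/2$ and $c_k=1$ for $k\ge2$, it follows that
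\[
\F_{k+1}^\perp=-L^{-1}(\mathcal A:\nabla u_k+\mathcal B\cdot\nabla\theta_k)+c_k(I-P)(a_1a_k/\sm)+Z_k,
\]
where $Z_1=0$ and, for $k\ge2$,
\[
Z_k=L^{-1}(I-P)\Big(-v\cdot\nabla_x\F_k^\perp+2\Gamma[\F_1,\F_k^\perp]+\sum_{i=2}^{k-1}\Gamma[\F_i,\F_{k+1-i}]\Big).
\]
Note that $Z_k$ is determined by $\F_1,\dots,\F_{k-1}$. By orthogonal invariance there are $\gamma_1,\gamma_2>0$ with
\[
\br{\mathcal A_{ij},L^{-1}\mathcal A_{lm}}=\gamma_1(\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}-\delta_{ij}\delta_{lm}),\qquad
\br{\mathcal B_i,L^{-1}\mathcal B_j}=2\gamma_2\delta_{ij}.
\]
Gaussian moments give
\[
\br{\mathcal A,a_1a_k/\sm}=u_1\otimes u_k+u_k\otimes u_1-(u_1\cdot u_k)I,\qquad
\br{\mathcal B,a_1a_k/\sm}=2(u_1\theta_k+u_k\theta_1).
\]
Hence the first equation of \eqref{conservation} at order $k$, together with the other two at order $k+1$, becomes
\begin{equation}\label{fluid}
\left\{
\begin{aligned}
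-\gamma_1\Delta u_k+c_k\dv(u_1\otimes u_k+u_k\otimes u_1)+\nabla(p_{k+1}-c_ku_1\cdot u_k)&=-\dv\br{\mathcal A,Z_k},\\
\dv u_k&=0,\\
-\gamma_2\Delta\theta_k+c_k\dv(u_1\theta_k+u_k\theta_1)&=-\tfrac12\dv\br{\mathcal B,Z_k}.
\end{aligned}
\right.
\end{equation}
For $k=1$ this is the steady Navier--Stokes--Fourier system. In \cite{Wu,Sone} the same solvability conditions are written for density, velocity and temperature, whose coefficients differ from $p_k-\theta_k$, $u_k$, $\theta_k$ by polynomials in those of lower order.

To solve \eqref{fluid}, consider the linear problem for $U=(u,\theta)$,
\begin{equation}\label{stokes}
-\gamma_1\Delta u+\nabla\mathfrak p=\dv H',\qquad\dv u=0,\qquad-\gamma_2\Delta\theta=\dv H'',\qquad U|_{\p\Omega}=\varphi,
\end{equation}
where $\varphi=(\varphi_u,\varphi_\theta)$ is smooth, $\int_{\p\Omega}\varphi_u\cdot n=0$, and $H=(H',H'')\in L^4$. By the $L^p$ theory of the Stokes and Laplace equations (\cite[Chapter I, Proposition 2.3]{Temam}, \cite{ADN}), it has a unique solution $U=\Sigma(\varphi,H)\in W^{1,4}$ with $\mathfrak p$ of mean zero, and
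\begin{equation}\label{elliptic}
\nm U_{W^{m+1,4}}+\nm{\mathfrak p}_{W^{m,4}}\le C_m\big(\nm\varphi_{C^{m+1}}+\nm H_{W^{m,4}}\big),\qquad m\ge0 .
\end{equation}
As the data are small only in $L^\infty$, we also need the classical maximum modulus estimate. In a disk it has an explicit proof.

\begin{lemma}\label{modulus}
$\nm{\Sigma(\varphi,H)}_{L^\infty}\le C(\nm\varphi_{L^\infty}+\nm H_{L^\infty})$.
\end{lemma}

\begin{proof}
By \eqref{elliptic} and $W^{1,4}\subset L^\infty$ we may assume $H=0$. Then $\theta$ obeys the maximum principle. Let $V$ be the harmonic extension of $\varphi_u$. The harmonic function $\dv V$ has mean zero, so it vanishes at the origin. Thus $W(x)=\int_0^1(\dv V)(sx)\ud s/s$ is harmonic, and $x\cdot\nabla W=\dv V$. The field $V+\frac12(1-|x|^2)\nabla W$ is divergence free, equals $\varphi_u$ on $\p\Omega$, and has Laplacian $-2\nabla\dv V$. It is therefore $u$. Finally $|\nabla^2V|\le C\nm\varphi_{L^\infty}(1-|x|)^{-2}$, so $|\nabla W|\le C\nm\varphi_{L^\infty}(1-|x|)^{-1}$.
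\end{proof}

\subsection{Boundary Layer Expansion with Geometric Correction}

Let $\TT$ be as in case (H). In the variables \eqref{coordinates}, the chain rule gives
\begin{equation}\label{polar}
\e v\cdot\nabla_x=\TT-\frac{\e\vp}{1-\e\eta}\p_\phi\qquad\text{for }\sqrt\e\,\eta\le\tfrac12 .
\end{equation}
Let $\chi(\eta)=\Upsilon_0(\sqrt\e\,\eta)$, where $\Upsilon_0$ is a smooth cut-off equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. The layers are $\FB_0=0$ and $\FB_k=\chi\GG_k$, where
\begin{equation}\label{layer}
\left\{
\begin{aligned}
&\TT\GG_k+L\GG_k=S_k:=\frac{\vp\,\p_\phi\FB_{k-1}}{1-\e\eta}+\sum_{i+j=k}\Gamma[\FB_i+2\F_i,\FB_j],\\
&\GG_k=b_k-\F_k\ \text{ for }\eta=0,\ \ve>0,\qquad\qquad\lim_{\eta\to\infty}\GG_k=0 .
\end{aligned}
\right.
\end{equation}
These are the $\e$-Milne problems of \cite{Wu}. There the mass flux of $\GG_k$ at $\eta=0$ is a parameter, which is adjusted to fit the pressure. Here we prescribe the pressure, and the mass flux is part of the solution.

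\subsection{Construction of the Asymptotic Expansion}

In case (H), let $X_\sigma$ be the space with norm $\nm{e^{\sigma\eta}g}_X$, where $\sigma>0$ is fixed as in Theorem \ref{milne}. Call a layer \emph{regular} if each of its $\phi$-derivatives is bounded in $X_\sigma$, uniformly in $\phi$ and $\e$. Call an interior term \emph{regular} if it is a finite sum of products $\alpha(x)\psi(v)$, where each derivative of $\alpha$ is bounded uniformly in $\e$, and $\psi$ is a trigonometric polynomial in $\arg v$, independent of $\e$, with $\nm\psi_w<\infty$. Near $\p\Omega$, every $\phi$-derivative of such a term at fixed $(\eta,\ve,\vp)$ is bounded in $\nm\cdot_w$.

\begin{theorem}\label{construction}
If $C_0$ and $\e$ are small, there are regular $\F_k$ and $\GG_k$, $k\ge1$, satisfying \eqref{hilbert}, \eqref{fluid} and \eqref{layer}. Moreover $\nm{\F_1}_w+\nm{\FB_1}_w\le CC_0$.
\end{theorem}

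\begin{proof}
Suppose that the terms of order less than $k$ are known and regular. Suppose also that $p_k=p_k^0+E_k$ is known up to the constant $E_k$, with all derivatives of $p_k^0$ bounded uniformly in $\e$. We start from $p_1^0=0$. By Lemma \ref{collision} and rotation invariance, \eqref{micro} defines a regular $\F_k^\perp$, and $Z_k$ and $S_k/\nu$ are regular.

\step{1}{The layer and the boundary values}
For each $\phi$, apply Theorem \ref{milne} with $S=S_k$ and $h=b_k-\F_k^\perp-p_k^0\sm$, and call the solution $(g,a)$. The solution operator is linear, bounded and independent of $\phi$. So $g$ is regular, and $a(\phi)\in\NN_0$ is smooth uniformly in $\e$. With $(g_*,a_*)$ from Lemma \ref{flux}, set
\[
\GG_k=g-E_kg_*,\qquad a_k|_{\p\Omega}=a-E_ka_* .
\]
Then \eqref{layer} holds for every value of $E_k$. We have $u_k\cdot n=-\br{\ve\sm,a_k}$ on $\p\Omega$, and $\br{\ve\sm,a_*}\ge c$ by Lemma \ref{flux}. Hence exactly one $E_k$ gives $\int_{\p\Omega}u_k\cdot n=0$, and $|E_k|\le C\sup_\phi|a|$. This fixes the boundary values $\varphi_k$ of $U_k=(u_k,\theta_k)$. Since \eqref{smallness} and \eqref{data} imply $\nm{b_1}_w\le C_0$, we have $\nm{\GG_1}_w+|E_1|+\nm{\varphi_1}_{L^\infty}\le CC_0$.

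\step{2}{The interior solution}
System \eqref{fluid} has the form $U_k=\Sigma\big(\varphi_k,H_k-c_k\mathcal Q(U_1,U_k)\big)$, where $\mathcal Q$ is a pointwise bilinear map, $H_k$ is known and smooth, and $H_1=0$. For $k=1$ and small $C_0$, Lemma \ref{modulus} makes the right side a contraction on a ball of radius $CC_0$ in $L^\infty$. For $k\ge2$ the right side is affine in $U_k$, with Lipschitz constant $C\nm{U_1}_{L^\infty}<1$ on $L^\infty$. So $U_k$ exists in both cases. By \eqref{elliptic} it is bounded in $W^{1,4}$. Since $W^{m,4}$ is an algebra for $m\ge1$, repeated use of \eqref{elliptic} bounds it in every $W^{m,4}$, uniformly in $\e$. The same holds for $p_{k+1}^0=\mathfrak p+c_ku_1\cdot u_k$, and the induction is complete.
\end{proof}

\section{$\e$-Milne Problem with Geometric Correction}

This section concerns case (H) and relies only on Section 2. Define
\[
j[g]=\br{\ve\sm,g},\qquad p[g]=\br{\ve^2\sm,g}.
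\]
For $a\in\NN$, the number $p[a]$ is the pressure of $a$, and
\begin{equation}\label{isotropic}
\br{\ve a,a}=2p[a]\,j[a].
\end{equation}
In particular this form vanishes on $\NN_0$. If $\psi(v)$ is a polynomial times $\sm$, integration by parts in $v$ gives
\begin{equation}\label{moment}
\br{\TT f,\psi}=\p_\eta\br{\ve f,\psi}+G\br{f,\ve\psi-\DD\psi}.
\end{equation}

\subsection{Well-Posedness and Exponential Decay}

\begin{theorem}\label{milne}
Fix a sufficiently small $\sigma>0$, and let $\e$ be small. For $S\in\nu X_\sigma$ and $\nm h_w<\infty$, there is a unique pair $(g,a)\in X_\sigma\times\NN_0$ with
\begin{equation}\label{milneproblem}
\TT g+Lg=S,\qquad g=h-a\ \text{ on }\gamma_- .
\end{equation}
It satisfies $\nm g_{X_\sigma}+|a|\le C(\nm{S/\nu}_{X_\sigma}+\nm h_w)$.
\end{theorem}

\begin{proof}
The idea is to encode both $g$ and $a$ in one function.

\step{1}{Change of unknown}
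Let $\Pi$ be the orthogonal projection of $L^2(\R^2)$ onto $\NN_0$, and put
\[
\Lambda f=2\sigma\Pi f+p[f]\,\ve\sm .
\]
Then $\Lambda$ takes values in $\NN_0$, and $\Lambda=2\sigma$ on $\NN_0$. For $f\in X$ define
\begin{equation}\label{substitution}
r(\eta)=\int_\eta^\infty e^{-\sigma s}\Lambda f(s)\ud s,\qquad g=e^{-\sigma\eta}f-r,\qquad a=r(0).
\end{equation}
The inequalities of Young and Cauchy give
\begin{equation}\label{rbound}
\nm r_{X_\sigma}+|a|\le C\nm f_\nu .
\end{equation}
The map $f\mapsto(g,a)$ is a bijection from $X$ onto $X_\sigma\times\NN_0$. Indeed, given $(g,a)$, the function $r$ must solve $r'=-\Lambda(g+r)=-\Lambda g-2\sigma r$ with $r(0)=a$. The solution of this equation lies in $X_\sigma$, and $f=e^{\sigma\eta}(g+r)$ is the unique preimage.

Since $Lr=0$ and $\TT r=-e^{-\sigma\eta}\ve\Lambda f+G\DD r$, problem \eqref{milneproblem} is equivalent to
\begin{equation}\label{transformed}
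\TT f+\hat Lf=e^{\sigma\eta}(S+G\DD r),\qquad f=h\ \text{ on }\gamma_-,\qquad\text{where }\hat L=L-\sigma\ve+\ve\Lambda .
\end{equation}

\step{2}{Admissibility of $\hat L$}
Let $z=f-\Pi f$. By \eqref{isotropic}, $\br{\ve\Pi f,\Pi f}=0$. The cross terms $\br{\ve\Pi f,z}$ coming from $-\sigma\ve$ and from $2\sigma\ve\Pi$ cancel, which leaves
\[
\br{\hat Lf,f}=\br{Lz,z}+p[z]^2-\sigma\br{\ve z,z}.
\]
Now $Pz$ lies on the line $\NN\ominus\NN_0$, on which $p[\cdot]$ is injective. So $|Pz|_\nu\le C(|p[z]|+|(I-P)z|_\nu)$, and Lemma \ref{collision}(iii) gives $\br{Lz,z}+p[z]^2\ge c|z|_\nu^2$ with $c$ independent of $\sigma$. For small $\sigma$ we conclude that $\br{\hat Lf,f}\ge c|z|_\nu^2$. Thus $\hat L$ is admissible, with $\hat\nu=\nu-\sigma\ve$ and $\hat K=K-\ve\Lambda$, and
\begin{equation}\label{coercive}
|z|_\nu^2+(1-t)|f|_\nu^2\le C\br{\hat L_tf,f}.
\end{equation}

\step{3}{$L^2$ estimate}
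We verify \eqref{apriori} with $\lambda=C$. In this step $f$ is any solution of \eqref{linear}, and $S$ is its source. On $\NN_0$ we have $\hat L=\sigma\ve$, so
\[
\hat L_tf-\sigma\ve f=(1-t)(\hat\nu-\sigma\ve)f+t(\hat L-\sigma\ve)z .
\]
Let $\psi_1,\psi_2,\psi_3$ be a basis of $\NN_0$, and let $m_i(\eta)=\br{\ve^2\psi_i,f}$. Test the equation with $\ve\psi_i$. By \eqref{moment} and \eqref{coercive},
\[
|m_i'+\sigma m_i|\le C\big(\br{\hat L_tf,f}^{1/2}+|S/\nu|_\nu+\e|f|_\nu\big),\qquad |m_i(0)|\le C|f|_\gamma .
\]
Integrating this equation from $\eta=0$ gives $\nm{m_i}_{L^2(0,\infty)}\le C(\EE+\nm{S/\nu}_\nu+\e\nm f_\nu)$. The matrix $\br{\ve^2\psi_i,\psi_l}$ is positive definite, so $|f|_\nu\le C(|z|_\nu+\sum_i|m_i|)$. Using \eqref{coercive} once more and absorbing $C\e\nm f_\nu$, we obtain \eqref{apriori}.

\step{4}{Synthesis}
By Theorem \ref{criterion}, the solution operator of $\TT+\hat L$ is bounded uniformly in $\e$. By \eqref{rbound}, $\nm{e^{\sigma\eta}G\DD r/\nu}_X\le C\e\nm f_X$, because $r$ takes values in the finite-dimensional space $\NN_0$. A Neumann series therefore gives a unique solution of \eqref{transformed}, and $\nm f_X\le C(\nm{S/\nu}_{X_\sigma}+\nm h_w)$.
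\end{proof}

\subsection{Mass Flux}

The next lemma says that raising the incoming pressure drives mass into the domain.

\begin{lemma}\label{flux}
Let $(g_*,a_*)$ solve \eqref{milneproblem} with $S=0$ and $h=\sm$. Then $j[a_*]\ge c$ for small $\e$.
\end{lemma}

\begin{proof}
Write $g_0=g_*(0,\cdot)$. Green's formula gives $\br{\ve g_0,g_0}=2(Lg_*,g_*)\ge0$. For $\psi\in\NN$, integrating \eqref{moment} over $(0,\infty)$ gives $|\br{\ve g_0,\psi}|\le C\e|\psi|$. Let $z=g_0+a_*-\sm$. Since $a_*-\sm$ has pressure $-1$, these facts and \eqref{isotropic} yield
\[
|p[z]+1|\le C\e,\qquad\br{\ve z,z}\ge-2j[a_*]-C\e .
\]
But $z=0$ for $\ve>0$, so Cauchy's inequality gives $p[z]^2\le-C\br{\ve z,z}$. Hence $2j[a_*]\ge c-C\e$.
\end{proof}

\section{Diffusive Limit and Well-Posedness}

\begin{proof}[Proof of Theorem \ref{main1}]
Take the terms of Theorem \ref{construction}, and put $f_N=\sum_{k=1}^N\e^k(\F_k+\FB_k)$. Then $\nm{f_N}_w\le\frac12C_1C_0\e+O(\e^2)$ for a suitable constant $C_1$.

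\step{1}{The residual}
Let $\RR_N=\Gamma[f_N,f_N]-\e v\cdot\nabla_xf_N-Lf_N$. By \eqref{polar} and \eqref{layer},
\[
(\e v\cdot\nabla_x+L)\FB_k=\chi S_k+\chi'\ve\GG_k-\frac{\e\vp\,\p_\phi\FB_k}{1-\e\eta}.
\]
Summing over $k$ and using \eqref{hilbert}, we find
\begin{align*}
\RR_N={}&\sum_{i,j\le N<i+j}\e^{i+j}\Gamma[\F_i+\FB_i,\F_j+\FB_j]-\e^{N+1}\Big(v\cdot\nabla_x\F_N-\frac{\vp\,\p_\phi\FB_N}{1-\e\eta}\Big)\\
&+\sum_{k=1}^N\e^k\big((1-\chi)S_k-\chi'\ve\GG_k\big).
\end{align*}
The last sum is supported in $\eta\ge1/(4\sqrt\e)$, where regular layers are $O(e^{-\sigma/(4\sqrt\e)})$. On $\gamma_-$ we have $f_N=\sum_{k\le N}\e^kb_k$. Hence
\begin{equation}\label{residual}
\nm{\RR_N/\nu}_w+\nm{b^\e-f_N|_{\gamma_-}}_w=O(\e^{N+1}).
\end{equation}

\step{2}{Existence, uniqueness and error estimate}
We work in case (D). For $f\in X$, let $\Psi f$ be the solution in Theorem \ref{disk} with $S=\Gamma[f,f]$ and $h=b^\e$. The solutions of \eqref{small} are the fixed points of $\Psi$. Since $\Gamma[f,f]-\Gamma[g,g]=\Gamma[f+g,f-g]$ and $P\Gamma=0$, estimate \eqref{sharp} and Lemma \ref{collision}(iv) give
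\[
\nm{\Psi f-\Psi g}_X\le C\e^{-1}\nm{f+g}_w\nm{f-g}_X\le\tfrac12\nm{f-g}_X
\]
on the set $\mathscr B=\{\nm f_w\le\delta_0\e\}$, if $\delta_0$ is small. This proves uniqueness in $\mathscr B$. We also take $\delta_0$ so small that Theorem \ref{construction} applies whenever $C_0\le\delta_0/C_1$.

The function $\Psi f_{N+3}-f_{N+3}$ solves the linear problem with source $\RR_{N+3}$ and data $b^\e-f_{N+3}$. By \eqref{crude} and \eqref{residual},
\[
d:=\nm{\Psi f_{N+3}-f_{N+3}}_X=O(\e^{N+1}).
\]
For small $\e$, the closed ball in $X$ with center $f_{N+3}$ and radius $2d$ lies in $\mathscr B$. So $\Psi$ maps this ball into itself and has a fixed point $f^\e$ there, which is independent of $N$ by uniqueness. Since $\nm{f_{N+3}-f_N}_w=O(\e^{N+1})$, we obtain \eqref{expansion} and $\nm{f^\e}_w\le C_1C_0\e$. Substituting $f^\e=f_N+\e^3R_N$ in \eqref{small} gives the remainder equation
\begin{equation}\label{remainder}
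\left\{
\begin{aligned}
\e v\cdot\nabla_xR_N+LR_N&=\e^3\Gamma[R_N,R_N]+2\Gamma[R_N,f_N]+\e^{-3}\RR_N,\\
R_N|_{\gamma_-}&=\e^{-3}\Big(b^\e-\sum_{k=1}^N\e^kb_k\Big).
\end{aligned}
\right.
\end{equation}

\step{3}{Positivity}
The function $g=F^\e/\sm=\sm+f^\e$ is positive on $\gamma_-$ and solves
\[
v\cdot\nabla_yg+\tilde\nu g=\Gamma_+[g,g],\qquad\tilde\nu=\iint qF^\e(\uu)\ud\omega\ud\uu .
\]
For small $\e$ we have $\nu/2\le\tilde\nu\le2\nu$. Let $g^\pm=\max(\pm g,0)$, so that $g^+\le\sm+|f^\e|$ and $g^-\le|f^\e|$. By Lemma \ref{collision},
\[
-\Gamma_+[g,g]\le K_2g^-+\Gamma_+[|f^\e|,g^-]+\Gamma_+[g^-,|f^\e|]\le C\frac\nu w\Big(\frac1{\br v}+\e\Big)\nm{g^-}_w .
\]
Integrating along the backward ray gives $wg^-\le2C(\br v^{-1}+\e)\nm{g^-}_w$. Fix $m\ge8C$. For small $\e$, the bound $|f^\e|\le\delta_0\e$ shows that $g^-=0$ for $|v|\le m$. Hence $\nm{g^-}_w\le\frac12\nm{g^-}_w$, and $g\ge0$. Then $\Gamma_+[g,g]\ge0$, and a second integration along the ray gives $g>0$.
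\end{proof}

\section{Counterexamples}

\subsection{The Classical Approach}

The terms $\F_1^0$ and $\FB_1^0$ are given by the case $k=1$ of the construction in Theorem \ref{construction}, with $G=0$. They fail because the flat layer jumps across $\ve=0$ at the wall, whereas the true solution cannot change much along a short chord.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\beta=\kappa(2\pi)^{-1/2}e^{-1/4}$, the value of $b_1$ at $(\ve,\vp)=(0,1)$.

\step{1}{The classical terms for $\ve<0$}
Let $(g,a)$ solve \eqref{milneproblem} with $G=0$, $S=0$ and $h=b_1$, and let $f$ be the corresponding solution of \eqref{transformed}. As $M\to\infty$, the norm $\nm{b_1}_w$ stays below $C\kappa$, while $|b_1|_\gamma$ and $\nm{b_1}_{L^1_v}$ are $o(\kappa)$. By \eqref{bounds}, $\nm f_w\le C\kappa$ and $\nm f_\nu=o(\kappa)$. Consider the three terms in \eqref{twice},
\[
f=Jb_1+T\hat KJb_1+(T\hat K)^2f .
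\]
Since $G=0$, we have $|Jb_1|\le|b_1|\mathbf 1_{\ve>0}$. The second term is at most $C\kappa/m+C_m\nm{b_1}_{L^1_v}$ for every $m$, so it is $o(\kappa)$. The third is $o(\kappa)$ by Lemma \ref{duhamel}, which holds for every $\delta$ when $G=0$. With \eqref{rbound}, we get $|a|=o(\kappa)$ and $\sup_{\ve<0}|g|=o(\kappa)$.

By construction, $\FB_1^0=\chi(g-E_1g_*)$ and $\F_1^0|_{\p\Omega}=a+E_1(\sm-a_*)$, with $|E_1|\le C|a|$. Also $\F_1^0$ is continuous up to $\p\Omega$. So for large $M$ we have $|\F_1^0+\FB_1^0|\le\beta/4$ when $\ve<0$ and $x$ is close to $\p\Omega$.

\step{2}{The true solution near the grazing set}
Fix such an $M$ and a small $\e$. The chord through $x$ in the direction $v$ has length $2(1-|x|^2\vp^2/|v|^2)^{1/2}$. As $(\eta,\ve,\vp)\to(0,0,1)$, this length tends to $0$, and the velocity components at the entry point tend to $(0,1)$. By \eqref{small}, $v\cdot\nabla_xf^\e$ is bounded for $|v|\le2$, and $b^\e=\e b_1+O(\e^2)$. Hence $f^\e\ge3\beta\e/4$ in a neighborhood of $(0,0,1)$. On the part of a small such neighborhood where $\ve<0$, we obtain $f^\e-\e(\F_1^0+\FB_1^0)\ge\beta\e/2$.
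\end{proof}

\subsection{The Limiting Weight}

The obstruction at $\zeta=1/4$ is that no nonzero element of $\NN$ has finite norm $\nm\cdot_w$.

\begin{theorem}\label{endpoint}
Let $\zeta=1/4$, $\vartheta>2$ and $C_0>0$. There are data $B^\e>0$ satisfying \eqref{smallness} and \eqref{data} for which no sequence of solutions with $\e\to0$ satisfies $\nm{f^\e}_w=O(\e)$.
\end{theorem}

\begin{proof}
Take $b^\e=\e\kappa\sm\,\mathbf 1_{|v|\le m}$. We choose $m$ below, and then $\kappa>0$ so small that \eqref{smallness} holds. Suppose that such a sequence exists, and put $z=f^\e/\e-\kappa\sm$. In this proof all integrals are taken in the variable $x$, and Lemma \ref{collision} is used with $\zeta=0$. We have $\e v\cdot\nabla_xz+Lz=\e^{-1}\Gamma[f^\e,f^\e]$, and the right side is $O(\e)$ and orthogonal to $\NN$. Green's formula gives
\[
\e|z|_{\gamma_+}^2+c\nm{(I-P)z}_\nu^2\le\e|z|_{\gamma_-}^2+O(\e^2).
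\]
Testing the equation with $(x\cdot v)\sm\in\NN$ gives
\[
\Big|\iint_{\Omega\times\R^2}|v|^2\sm\,z\Big|=\Big|\iint_{\p\Omega\times\R^2}(v\cdot n)^2\sm\,z\Big|\le C|z|_\gamma\le2C|z|_{\gamma_-}+O(\sqrt\e)
\]
with an absolute constant $C$. Since $z=-\kappa\sm\,\mathbf 1_{|v|>m}$ on $\gamma_-$, we can fix $m$, independently of $\kappa$, so that $2C|z|_{\gamma_-}\le\kappa$.

The functions $\bar f^\e=\e^{-1}\int_\Omega f^\e\ud x$ are bounded in $L^2(\R^2)$, and $(I-P)\bar f^\e\to0$. So a subsequence converges to some $a\in\NN$, and $\br{|v|^2\sm,a}\ge2\pi\kappa-\kappa>0$. On the other hand, the assumed bound shows that the polynomial $a/\sm$ is $O(\br v^{-\vartheta})$. Thus $a=0$, a contradiction.
\end{proof}

\end{document}
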